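\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pr}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Fb}{\overline F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\G}{\mathcal G}

\begin{document}

\title{Survival asymptotics for L\'evy walks among Poisson traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A L\'evy walk travels at unit speed along straight flights with i.i.d.\ lengths and uniformly distributed directions. We determine the logarithmic asymptotics of the probability $Z(t)$ that it avoids a Poisson field of traps in $\R^d$ up to time $t$. If the flight lengths have a regularly varying tail of any index $-\beta<0$ and $d\ge3$, then $-\log Z(t)\sim c\sqrt{t\log t}$ with an explicit constant, and the surviving walker shuttles along a thin tube. The same holds in the plane for $\beta<2$, under a local regularity condition when $\beta>1$. Thus the Donsker--Varadhan exponent $d/(d+2)$ can fail even for diffusive walks. For $d\ge 3$ we show that $-\log Z(t)$ has the Donsker--Varadhan order if and only if the flight length $J$ satisfies $\E\exp(\lambda J^{1-2/d})<\infty$ for some $\lambda>0$. We also find the decay rate in a fixed realization of the traps.
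\end{abstract}

\maketitle

\section{Introduction}

In the trapping problem a particle moves among randomly placed, immobile absorbers, and one asks for the probability $Z(t)$ that it is still alive at time $t$. The problem is a basic model for diffusion-controlled reactions and for the quenching of excitations in disordered solids. Balagurov and Vaks \cite{BV} and Grassberger and Procaccia \cite{GP} observed that the long-time decay is governed by rare regions without traps. A ball of radius $R$ in $\R^d$ is empty with probability $\exp(-cR^d)$, and a diffusing particle remains in it with probability roughly $\exp(-ct/R^2)$. The best choice of $R$ gives $-\log Z(t)\approx t^{d/(d+2)}$.

The mathematical theory is well developed. Donsker and Varadhan \cite{DV1,DV2} proved this law, with the exact constant, for Brownian motion and for random walks. For symmetric $\alpha$-stable motion they obtained the exponent $d/(d+\alpha)$; see also \cite{Okura}. Confinement of the surviving path to a ball was established in \cite{Bolthausen,Povel,DFSX}, among other works. For the quenched problem, in which the traps are not averaged, we refer to Sznitman's monograph \cite{Sznitman} and, for jump processes, to \cite{KP}. In these results the relevant clearings are balls, or more generally regions which are large in every direction.

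A jump process passes over the traps between its starting and landing points, and it does so instantaneously. A physical particle has finite speed and must avoid the traps along its whole trajectory. The standard model with these features is the \emph{L\'evy walk}, which goes back to \cite{SKW}. The walker moves at unit speed along straight flights of random length, and chooses a new direction after each flight. Applications to light in disordered media, cold atoms, bacteria and foraging animals are reviewed in \cite{ZDK}. Trapping of L\'evy walks was taken up in the physics literature in \cite{ZKB}, but we know of no rigorous determination of the long-time decay of $Z(t)$ for $d\ge2$. The results for random walks do not provide it, since they count steps, whereas a L\'evy walk can use up the time $t$ with unusually few flights.

In this paper we solve this problem for power-law flights in all dimensions $d\ge3$, and in the plane for tail indices below $2$. The answer is not of Donsker--Varadhan type. Let the traps have radius $a$ and intensity $\nu$, and let the flight lengths have tail index $\beta$. We prove that
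\begin{equation}\label{eq:intro}
-\log Z(t)\sim\sqrt{2\,(d-1+\beta)\,\nu\,\omega_{d-1}a^{d-1}\;t\log t}\,,
\end{equation}
where $\omega_k$ is the volume of the unit ball of $\R^k$. (For $d=2$ and $\beta>1$ we use a local regularity condition on the flight law.) The order of decay depends on neither $d$ nor $\beta$. The optimal clearing is a tube of radius $a$ and length of order $\sqrt{t\log t}$, in which the walker flies back and forth. For $d\ge3$ this happens however large $\beta$ is, and hence also for walks which obey the central limit theorem. We then determine exactly which flight laws produce the classical order $t^{d/(d+2)}$ when $d\ge 3$.

Section 2 defines the model. Section 3 states the assumptions on the flight lengths and derives three basic estimates. In Section 4 we prove \eqref{eq:intro} and describe the surviving path. Section 5 treats lighter tails, and Section 6 the quenched problem.

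\section{The model}

Let $d\ge2$. Let $J,J_1,J_2,\dots$ be i.i.d.\ with values in $(0,\infty)$, and put $\Fb(r)=\pr(J>r)$. Let $\Lambda,\Lambda_1,\Lambda_2,\dots$ be i.i.d., uniform on the unit sphere of $\R^d$, and independent of the $J_i$. The pair $(J_i,\Lambda_i)$ describes the $i$-th \emph{flight}. With
\[
T_n=\sum_{i=1}^nJ_i,\qquad S_n=\sum_{i=1}^nJ_i\Lambda_i,\qquad N_t=\max\{n\ge0:T_n\le t\},
\]
the L\'evy walk is $W(t)=S_{N_t}+(t-T_{N_t})\Lambda_{N_t+1}$.

The traps are the closed balls of radius $a>0$ around the points of a Poisson process $\Pi$ of intensity $\nu>0$, independent of $W$. Let $v(t)$ be $\nu$ times the volume of the $a$-neighbourhood of the path $W([0,t])$. The probability that the walker meets no trap up to time $t$ is
\[
Z(t)=\E\,e^{-v(t)}.
\]
We write
\[
\sigma=\nu\,\omega_{d-1}a^{d-1},\qquad J^*(t)=\max\{J_1,\dots,J_{N_t},\,t-T_{N_t}\}.
\]
The neighbourhood of the path contains a cylinder of radius $a$ around the longest flight, and so
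\begin{equation}\label{eq:cyl}
v(t)\ge\sigma J^*(t).
\end{equation}

The letters $c$ and $C$ denote positive constants which may change from line to line. They may depend on the model and on parameters which have been fixed. We often use the following \emph{covering property}. If the $a$-neighbourhood of a set has volume at most $V$, then the set is covered by at most $V/(\omega_da^d)$ balls of radius $2a$. Indeed, take as centres a maximal subset whose mutual distances exceed $2a$. Consequently the $2a$-neighbourhood of the set is covered by at most $CV$ unit balls.

\section{Distributional assumptions}

Our main hypothesis is the following.

\medskip
\noindent\textbf{(R)} The tail $\Fb$ is regularly varying at infinity with index $-\beta$, where $\beta>0$. If $d=2$, then $\beta<2$. If $d=2$ and $\beta>1$, then in addition
\begin{equation}\label{eq:local}
\pr(r<J\le r+1)\le C\,\Fb(r)/r\qquad\text{for all large }r.
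\end{equation}

\medskip
\noindent Condition \eqref{eq:local} holds, for instance, when $J$ has an eventually monotone density. Under (R) we put
\[
\kappa=d-1+\beta .
\]

The estimates of this section do not require (R). Call $\alpha\in(0,2]$ \emph{admissible} if $\alpha=2$, or if $\Fb(r)\ge cr^{-\alpha}$ for $r\ge1$. Under (R), the number $\min(2,\beta+\eps)$ is admissible for every $\eps>0$.

\begin{lemma}\label{lem:conc}
Let $\alpha$ be admissible. For every orthogonal projection $\pi$ of rank $k\ge1$, and all $x\in\R^d$, $w\ge1$ and $n\ge1$,
\[
\pr\bigl(|\pi(S_n-x)|\le w\bigr)\le Cw^kn^{-k/\alpha}.
\]
\end{lemma}

\begin{proof}
The first coordinate of $\Lambda$ has a density. Hence $1-\E\cos\langle\xi,\Lambda\rangle\ge c\min(|\xi|^2,1)$ for all $\xi$. The characteristic function $\varphi$ of $J\Lambda$ is real, and for $|\xi|\le1$ it follows that
\[
1-\varphi(\xi)\ge c\,\E\min(J^2|\xi|^2,1)\ge c|\xi|^\alpha .
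\]
Choose $\xi_0\in(0,1]$ such that $\varphi(\xi)\ge0$ for $|\xi|\le\xi_0$. Esseen's inequality \cite{Esseen} states that every random vector $X$ in $\R^k$ satisfies
\[
\sup_y\pr(|X-y|\le1)\le C(k,\xi_0)\int_{|\xi|\le\xi_0}\bigl|\E e^{i\langle\xi,X\rangle}\bigr|\,d\xi .
\]
For $X=\pi S_n$ the integrand is at most $\exp(-cn|\xi|^\alpha)$, which gives the claim for $w=1$. In general, cover a ball of radius $w$ by $Cw^k$ unit balls.
\end{proof}

The next lemma shows that a path of small volume is unlikely to consist of many flights.

\begin{lemma}\label{lem:steps}
Let $\alpha$ be admissible. There is a constant $C_1$ such that
\[
\pr\bigl(v(T_n)\le V\bigr)\le e^{-V}\qquad\text{for all }V\ge1\text{ and }n\ge C_1V^{1+\alpha/d}.
\]
\end{lemma}

\begin{proof}
Divide the flights into blocks of $n_0=\lceil C_0V^{\alpha/d}\rceil$, and put $t_k=T_{kn_0}$. Let $B_k$ be the event that either $v(t_{k-1})>V$, or $W(t_k)$ has distance greater than $2a$ from $W([0,t_{k-1}])$. By the covering property and Lemma \ref{lem:conc}, the conditional probability of $B_k^c$ given the first $k-1$ blocks is at most $CVn_0^{-d/\alpha}$. This is at most $1/2$ if $C_0$ is large.

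Put $v_0=\nu\omega_da^d$ and $m=\lceil\max(8,4/v_0)V\rceil$. Suppose that $v(t_m)\le V$. Then for $k\le m$ the event $B_k$ implies $v(t_k)\ge v(t_{k-1})+v_0$. Hence at most $V/v_0\le m/4$ of the events $B_1,\dots,B_m$ occur. By the Azuma--Hoeffding inequality this has probability at most $e^{-m/8}\le e^{-V}$. Finally, $mn_0\le C_1V^{1+\alpha/d}$ for a suitable $C_1$.
\end{proof}

The sharp lower bounds for survival come from the following strategy. For $\delta\in(0,1/4)$ and $D>0$ consider the tube
\[
Q=Q(D,\delta)=[0,D]\times\{y\in\R^{d-1}:|y|\le\delta\}
\]
and its two ends $Q_-=Q\cap\{x_1\le\delta D\}$ and $Q_+=Q\cap\{x_1\ge(1-\delta)D\}$. Put
\[
\sigma_{\pm\delta}=\nu\,\omega_{d-1}(a\pm\delta)^{d-1}.
\]
The tube meets no trap with probability at least $\exp(-\sigma_{+\delta}(D+2a))$.

\begin{lemma}\label{lem:tube}
Assume that $\Fb>0$ and that $\limsup_{r\to\infty}\Fb(br)/\Fb(r)<1$ for every $b>1$. Fix $\delta\in(0,1/4)$. Then for all large $D$, all $x\in Q_-$ and all $t>0$,
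\[
\pr\bigl(x+W([0,t])\subset Q\bigr)\ge\bigl(cD^{1-d}\,\Fb(D)\bigr)^{1+t/((1-2\delta)D)}.
\]
\end{lemma}

\begin{proof}
Let $r=(1-\delta/2)D-x_1$, so that $D/2\le r\le D$. We impose two conditions on the first flight. Its direction points from $x$ to a point $y$ of the disc $\{(1-\delta/2)D\}\times\{|y'|\le\delta/2\}$, which has probability at least $cD^{1-d}$. Its length lies in $(r,(1+\delta/8)r]$, which has probability at least $c\Fb(r)\ge c\Fb(D)$.

Since $r\le|y-x|\le r+1$, the flight then ends within distance $\delta D/8$ of $y$. The component of its direction perpendicular to the tube is at most $4\delta/D$. Hence the perpendicular displacement from $y$ is at most $\delta^2/2$, and the endpoint lies in $Q_+$. The flight stays in $Q$ by convexity, and it lasts at least $(1-2\delta)D$. The same estimate holds for flights from $Q_+$ to $Q_-$. Now impose these conditions alternately on the first $\lceil t/((1-2\delta)D)\rceil$ flights.
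\end{proof}

\section{The survival theorem}

Throughout this section we assume (R). We must show that no strategy does better than that of Lemma \ref{lem:tube}. The idea is that a path of small volume has to spend nearly all of its time on very long flights, and that nearly all of these have to follow one of a few lines.

We begin by fixing the parameters. Let $K>\sqrt{2\sigma\kappa}$, let $\eps\in(0,1/10)$, and put $\alpha=\min(2,\beta+\eps)$. By (R) we may take $\eps$ so small that
\begin{equation}\label{eq:alpha}
\alpha/d<\min(\beta,1).
\end{equation}
Define
\[
L=\sqrt{t\log t},\qquad \ell=L^{1-\eps},\qquad w=L^{4\eps},\qquad q=\lfloor L^{2\eps}/2\rfloor,
\]
and $n_*=\lceil C_1(KL)^{1+\alpha/d}\rceil$. All estimates below are asserted for large $t$. In particular, $n_*\le L^2$. The constants $c_1,c_2,c_3$ depend only on $d$ and $\beta$.

Let $\Gamma$ be the event on which
\[
v(t)\le KL,\qquad N_t\le n_*,\qquad \sum_{i\le n_*}J_i1_{\{J_i\le\ell\}}\le\eps t .
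\]

\begin{lemma}\label{lem:good}
We have $\E[e^{-v(t)};\Gamma^c]\le3e^{-KL}$.
\end{lemma}

\begin{proof}
The event $\{v(t)>KL\}$ contributes at most $e^{-KL}$. So does the event $\{v(t)\le KL,\ N_t>n_*\}$, by Lemma \ref{lem:steps}. Since $e^x\le1+2x$ on $[0,1]$, the exponential Chebyshev inequality gives
\[
\pr\Bigl(\sum_{i\le n_*}J_i1_{\{J_i\le\ell\}}>\eps t\Bigr)\le\exp\Bigl(\frac{-\eps t+2n_*\E[J;J\le\ell]}{\ell}\Bigr).
\]
Here $\E[J;J\le\ell]\le\int_0^L\Fb(r)\,dr=L^{1-\min(\beta,1)+o(1)}$. By \eqref{eq:alpha} and $t=L^{2+o(1)}$, we obtain $n_*\E[J;J\le\ell]=o(t)$. The right-hand side is therefore at most $\exp(-\eps t/(2\ell))\le e^{-KL}$.
\end{proof}

We call the $i$-th flight \emph{long} if $\ell<J_i\le KL/\sigma$. By \eqref{eq:cyl}, on $\Gamma$ each of the first $N_t$ flights is either long or has length at most $\ell$.

Proceeding in the order of their indices, we divide the long flights into \emph{new} flights and \emph{repeats}. The line containing one of the first $q$ new flights is called an \emph{axis}. A long flight with index $i$ is a repeat if some axis $g$ created by an earlier flight satisfies
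\begin{equation}\label{eq:repeat}
\dist(S_{i-1},g)\le w\qquad\text{and}\qquad|\pi_g\Lambda_i|\le w/L,
\end{equation}
where $\pi_g$ is the orthogonal projection onto the hyperplane perpendicular to $g$. Otherwise the flight is new. Let $M$ be the number of repeats among the first $N_t$ flights.

\begin{lemma}\label{lem:axes}
On $\Gamma$, fewer than $q$ of the first $N_t$ flights are new, and the $M$ repeats have total duration at least $(1-2\eps)t$. In particular,
\begin{equation}\label{eq:MJ}
M\,J^*(t)\ge(1-2\eps)t\qquad\text{and}\qquad M\ge cL/\log t .
\end{equation}
\end{lemma}

\begin{proof}
Consider a new flight with index $i$ and an earlier axis $g$. The part of the flight within distance $2a$ of $g$ is a segment. If this segment were longer than $L^{1-3\eps}$, we would have
\[
|\pi_g\Lambda_i|\le4aL^{3\eps-1},\qquad\dist(S_{i-1},g)\le2a+4aKL^{3\eps}/\sigma ,
\]
and the flight would be a repeat. Since $qL^{1-3\eps}\le\ell/2$, a portion of the flight of length at least $\ell/2$ has distance greater than $2a$ from all earlier axes.

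Take the discs of radius $a$ which are centred on this portion and perpendicular to the flight. They avoid the $a$-neighbourhoods of the earlier axes. The sets swept out in this way by the first $q$ new flights are thus disjoint. If all these flights were completed by time $t$, then $v(t)\ge q\sigma\ell/2>KL$, which is impossible on $\Gamma$.

The new flights and the unfinished flight therefore take time at most $qKL/\sigma\le\eps t$. The completed flights of length at most $\ell$ take time at most $\eps t$. The remaining time is spent on the $M$ repeats. Together with $J^*(t)\le KL/\sigma$, this gives \eqref{eq:MJ}.
\end{proof}

A repeat is an improbable flight, but the walker might compensate for this by turning many times near an axis. The following lemma excludes such a gain.

Let $\rho_1<\rho_2<\cdots$ be the indices of all repeats, with $\rho_k=\infty$ if there are fewer than $k$. Let $A_k$ be the event that $\rho_{k+1}\le n_*$, that no new flight has its index between $\rho_k$ and $\rho_{k+1}$, and that
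\[
v(T_{\rho_k-1})\le KL,\qquad v(T_{\rho_{k+1}-1})-v(T_{\rho_k-1})\le L^\eps .
\]
Let $\G_k$ be generated by $\rho_k$, by the flights with index less than $\rho_k$, and by the direction $\Lambda_{\rho_k}$. Then $(\G_k)$ is a filtration and $A_k\in\G_{k+1}$.

\begin{lemma}\label{lem:link}
For all $k\ge1$ we have $\pr(A_k\mid\G_k)\le L^{-\kappa+c_2\eps}$.
\end{lemma}

\begin{proof}
Write $\rho=\rho_k$ and $\pr'=\pr(\,\cdot\mid\G_k)$. We may assume that $\rho<\infty$ and $v(T_{\rho-1})\le KL$. Condition \eqref{eq:repeat} does not involve $J_i$. Hence, under $\pr'$, the length $J_\rho$ has the law of $J$ conditioned on $\ell<J\le KL/\sigma$. The later flights are independent of it and have their original law.

For a given line $g$, the probability that a flight is long and satisfies the second condition in \eqref{eq:repeat} is at most
\[
p:=C\,\Fb(\ell)(w/L)^{d-1}\le L^{-\kappa+c_1\eps}.
\]
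Put $E_n=\{v(T_{\rho+n})-v(T_{\rho-1})\le L^\eps\}$. On $A_k$, the next repeat follows one of the at most $q$ axes created before flight $\rho$, and these axes are $\G_k$-measurable. Summing over them and over the value $n$ of $\rho_{k+1}-\rho-1$, we get
\begin{equation}\label{eq:sum}
\pr'(A_k)\le p\sum_g\sum_{n=0}^{n_*}\pr'\bigl(E_n,\ \dist(S_{\rho+n},g)\le w\bigr).
\end{equation}

Case 1: $d\ge3$ or $\beta\le1$. Here $(d-1)/\alpha\ge1-\eps$. We drop the event $E_n$, condition on $S_\rho$, and apply Lemma \ref{lem:conc} to $\pi_g$. The inner sum in \eqref{eq:sum} is at most
\[
1+Cw^{d-1}\sum_{1\le n\le L^2}n^{\eps-1}\le Cw^{d-1}L^{2\eps},
\]
and the claim follows.

Case 2: $d=2$ and $1<\beta<2$. Now $1<\alpha<2$ by \eqref{eq:alpha}. We first show that
\begin{equation}\label{eq:En}
\pr'(E_n)\le CL^\eps n^{-1/\alpha},\qquad n\ge1 .
\end{equation}
Let $x\in\R^2$ and $j\ge1$. The component of $S_{\rho+j}-x$ perpendicular to $\Lambda_\rho$ does not depend on $J_\rho$. By Lemma \ref{lem:conc}, it lies in $[-1,1]$ with probability at most $Cj^{-1/\alpha}$. Given the later flights, the other component lies in $[-1,1]$ only if $J_\rho$ falls in a certain interval of length $2$. This has probability at most $C/\ell$, by \eqref{eq:local} and because $\pr(\ell<J\le KL/\sigma)\ge\Fb(\ell)/2$. Thus
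\[
\pr'(|S_{\rho+j}-x|\le1)\le C\ell^{-1}j^{-1/\alpha}.
\]
The $2a$-neighbourhood $U$ of $W([0,T_{\rho-1}])$ is covered by $CL$ unit balls, so that $\pr'(S_{\rho+j}\in U)\le CL^\eps j^{-1/\alpha}$. By Markov's inequality, the probability that at least $n/2$ of the points $S_{\rho+1},\dots,S_{\rho+n}$ lie in $U$ is at most $CL^\eps n^{-1/\alpha}$.

Suppose instead that more than $n/2$ of these points lie outside $U$, and that $E_n$ occurs. The balls of radius $a$ around these points avoid the $a$-neighbourhood of $W([0,T_{\rho-1}])$. By the covering property, the points are contained in $CL^\eps$ balls of radius $2a$. By the Cauchy--Schwarz inequality, at least $cn^2L^{-\eps}$ pairs $(i,j)\in\{1,\dots,n\}^2$ then satisfy $|S_{\rho+i}-S_{\rho+j}|\le4a$. The expected number of such pairs is at most $Cn$, by Lemma \ref{lem:conc} and $2/\alpha>1$. This alternative therefore has probability at most $CL^\eps/n$, and \eqref{eq:En} follows.

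For $n\ge2$ we use $E_n\subset E_{\lfloor n/2\rfloor}$, and apply Lemma \ref{lem:conc} to the last $\lceil n/2\rceil$ flights. This gives
\[
\pr'\bigl(E_n,\ \dist(S_{\rho+n},g)\le w\bigr)\le CL^\eps w\,n^{-2/\alpha}.
\]
The inner sum in \eqref{eq:sum} is thus at most $CL^\eps w$, and the claim follows again.
\end{proof}

We can now bound the probability of making many repeats.

\begin{prop}\label{prop:M}
For every $m\ge1$ we have $\pr(\Gamma,\ M=m)\le L^{-(\kappa-c_3\eps)m}$.
\end{prop}

\begin{proof}
By \eqref{eq:MJ} we may assume that $m\ge cL/\log t$. On $\Gamma\cap\{M=m\}$, an event $A_k$ with $k<m$ can fail for only two reasons. Either a new flight lies between the two repeats, which happens for fewer than $q$ values of $k$. Or the increment of $v$ exceeds $L^\eps$, which happens for at most $KL^{1-\eps}$ values of $k$. Hence at least $(1-\eps)m$ of the events $A_1,\dots,A_m$ occur.

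By Lemma \ref{lem:link} and successive conditioning, any $j$ specified events among these occur together with probability at most $L^{(-\kappa+c_2\eps)j}$. There are at most $2^m$ ways to specify $\lceil(1-\eps)m\rceil$ of them, and $2\le L^\eps$. The claim follows.
\end{proof}

\begin{theorem}\label{th:main}
Assume \textup{(R)}. Then, as $t\to\infty$,
\[
-\log Z(t)\sim\sqrt{2\sigma\kappa\,t\log t}\,,\qquad \sigma=\nu\,\omega_{d-1}a^{d-1},\quad\kappa=d-1+\beta .
\]
\end{theorem}

\begin{proof}
Take $\eps$ so small that $c_3\eps<\kappa$. On $\Gamma$ we have $1\le M\le t$, and $v(t)\ge(1-2\eps)\sigma t/M$ by \eqref{eq:cyl} and \eqref{eq:MJ}. Since $\log L\ge\frac12\log t$, Lemma \ref{lem:good} and Proposition \ref{prop:M} give
\begin{align*}
Z(t)&\le3e^{-KL}+\sum_{1\le m\le t}\exp\Bigl(-\frac{(1-2\eps)\sigma t}{m}-\frac{(\kappa-c_3\eps)m\log t}{2}\Bigr)\\
&\le3e^{-KL}+t\exp\Bigl(-\sqrt{2\sigma(1-2\eps)(\kappa-c_3\eps)}\;L\Bigr).
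\end{align*}
Recall that $K>\sqrt{2\sigma\kappa}$. Letting $t\to\infty$ and then $\eps\to0$ proves the upper bound for $Z(t)$.

For the lower bound, apply Lemma \ref{lem:tube} with $x=0$ and with $D$ equal to
\begin{equation}\label{eq:Dt}
D_t=\sqrt{\frac{\kappa\,t\log t}{2\sigma}}\,.
\end{equation}
Since $D^{1-d}\Fb(D)=D^{-\kappa+o(1)}$, we obtain
\[
-\log Z(t)\le(1+o(1))\Bigl(\sigma_{+\delta}D_t+\frac{\kappa\,t\log t}{2(1-2\delta)D_t}\Bigr).
\]
At $\delta=0$ each of the two terms equals $\sigma D_t=\frac12\sqrt{2\sigma\kappa}\,L$. Letting $\delta\to0$ completes the proof.
\end{proof}

The same estimates describe the surviving path. Let $\pr_t$ be the law of the walk conditioned on survival up to time $t$, so that $d\pr_t=Z(t)^{-1}e^{-v(t)}d\pr$.

\begin{cor}\label{cor:needle}
Assume \textup{(R)}, and let $D_t$ be given by \eqref{eq:Dt}. Then, in $\pr_t$-probability,
\[
\frac{J^*(t)}{D_t}\to1\qquad\text{and}\qquad\frac{v(t)}{\sigma D_t}\to1 .
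\]
Moreover, for every $\eta>0$, the fraction of $[0,t]$ spent on flights longer than $(1-\eta)D_t$ tends to $1$ in $\pr_t$-probability.
\end{cor}

\begin{proof}
Let $\delta>0$, and choose $\eps<\delta$ such that $(1-c_3\eps/\kappa)(1+\delta)>1$. Let $H$ be the event that $v(t)+\kappa M\log L>2(1+\delta)\sigma D_t$. On $H\cap\{M=m\}$ we have
\[
v(t)\ge(1-c_3\eps/\kappa)\bigl(2(1+\delta)\sigma D_t-\kappa m\log L\bigr).
\]
Proposition \ref{prop:M} therefore yields
\[
\E[e^{-v(t)};\Gamma\cap H]\le t\exp\bigl(-(1-c_3\eps/\kappa)(1+\delta)\,2\sigma D_t\bigr).
\]
By Theorem \ref{th:main} and Lemma \ref{lem:good}, it follows that $\pr_t(\Gamma\setminus H)\to1$.

Put $x=J^*(t)/D_t$, $y=MD_t/t$ and $z=v(t)/(\sigma D_t)$. Note that $\kappa t\log L\ge\sigma D_t^2$. On $\Gamma\setminus H$ we thus have
\[
z\ge x,\qquad xy\ge1-2\delta,\qquad z+y\le2+2\delta .
\]
These inequalities force $x$, $y$ and $z$ to be arbitrarily close to $1$ when $\delta$ is small. This proves the first two statements.

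By Lemma \ref{lem:axes}, the sum of $J^*(t)-J_i$ over the $M$ repeats is at most $(xy-1+2\delta)t$. For small $\delta$, each repeat of length at most $(1-\eta)D_t$ contributes at least $\eta D_t/2$ to this sum. These repeats therefore last at most $2(xy-1+2\delta)t/\eta$ in total. All repeats together last at least $(1-2\delta)t$, and the last statement follows.
\end{proof}

\begin{remark}[The shape of the clearing]
By Corollary \ref{cor:needle}, a single cylinder of radius $a$ and length $(1+o(1))D_t$ accounts for all but a vanishing fraction of the volume swept out by the surviving walker. The walker crosses it about $t/D_t$ times. In the exponent $\kappa$, the term $\beta$ is the price of choosing a long flight, and the term $d-1$ is the price of aiming it.
\end{remark}

\section{Lighter tails}

For $d\ge3$, Theorem \ref{th:main} shows that no polynomial moment of $J$ restores the Donsker--Varadhan order. In this section we find the condition that does. We do not assume (R). Both results rest on the following bound.

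\begin{prop}\label{prop:light}
Let $\gamma\in(0,1)$ and $\lambda>0$, and suppose that $m_\lambda=\E[J\exp(\lambda J^\gamma)]$ is finite. Let $V\ge1$ and $n=\lceil C_1V^{1+2/d}\rceil$, where $C_1$ is the constant of Lemma \ref{lem:steps} for $\alpha=2$. Then, for all $t>0$,
\[
Z(t)\le2e^{-V}+\sum_{D=1}^{\lceil V/\sigma\rceil}\exp\bigl(-\sigma(D-1)-\lambda D^{\gamma-1}(t-D-m_\lambda n)\bigr).
\]
\end{prop}

\begin{proof}
As in Lemma \ref{lem:good}, the complement of the event $\{v(t)\le V,\ N_t\le n\}$ contributes at most $2e^{-V}$. We split this event according to the value $D\le\lceil V/\sigma\rceil$ of $\lceil J^*(t)\rceil$. For a given value we have
\[
v(t)\ge\sigma(D-1)\qquad\text{and}\qquad\sum_{i\le n}J_i1_{\{J_i\le D\}}\ge t-D .
\]
Put $h=\lambda D^{\gamma-1}$. If $J\le D$, then $hJ\le\lambda J^\gamma$. Since $e^x\le1+xe^x$, it follows that
\[
\E\exp\bigl(hJ1_{\{J\le D\}}\bigr)\le1+hm_\lambda\le e^{hm_\lambda}.
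\]
The exponential Chebyshev inequality now gives the claim.
\end{proof}

\begin{theorem}\label{th:criterion}
Let $d\ge3$, and let the law of $J$ be arbitrary. If
\begin{equation}\label{eq:crit}
\E\exp\bigl(\lambda J^{1-2/d}\bigr)<\infty\qquad\text{for some }\lambda>0,
\end{equation}
then $c\,t^{d/(d+2)}\le-\log Z(t)\le C\,t^{d/(d+2)}$ for all large $t$. If \eqref{eq:crit} fails, then
\[
\liminf_{t\to\infty}\ \frac{-\log Z(t)}{t^{d/(d+2)}}=0 .
\]
\end{theorem}

\begin{proof}
Put $\gamma=1-2/d$ and assume \eqref{eq:crit}. After decreasing $\lambda$ we have $m_\lambda<\infty$. Apply Proposition \ref{prop:light} with $V=\eta\,t^{d/(d+2)}$, where $\eta>0$ is so small that $m_\lambda n\le t/4$ for large $t$. Each summand is at most
\[
\exp\bigl(-\sigma(D-1)-\lambda tD^{-2/d}/2\bigr)\le\exp\bigl(-ct^{d/(d+2)}\bigr).
\]
This gives the upper bound for $Z(t)$.

For the lower bound we use the classical strategy of remaining in a ball. The steps $J_i\Lambda_i$ are centred and have finite variance. By Donsker's invariance principle, the following holds with probability at least $c$, uniformly in large $R$ and in starting points in the ball $B(0,R/2)$: the random walk stays in $B(0,R)$ for $\lceil R^2\rceil$ steps and ends in $B(0,R/2)$. Take $R=t^{1/(d+2)}$ and $n=\lceil2t/\E J\rceil$. Since $J$ is positive, $\pr(T_n<t)\le e^{-ct}$. The ball is convex, and so
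\[
Z(t)\ge e^{-\nu\omega_d(R+a)^d}\bigl(e^{-Ct/R^2}-e^{-ct}\bigr)\ge\exp\bigl(-Ct^{d/(d+2)}\bigr).
\]

Now suppose that \eqref{eq:crit} fails. Then there is a sequence of integers $D\to\infty$ along which $\pr(D<J\le D+1)=\exp(-o(D^\gamma))$. Fix $\eta>0$, define $t$ by $D=\eta\,t^{d/(d+2)}$, and put $n=\lceil t/D\rceil=O(D^{2/d})$. Let $e_1$ be the first coordinate vector, and consider the event
\[
D<J_i\le D+1,\qquad|\Lambda_i-(-1)^ie_1|\le1/t\qquad(1\le i\le n).
\]
Its probability is $\exp(-n\cdot o(D^\gamma))=\exp(-o(D))$. On this event $T_n\ge t$, and $W([0,t])$ lies within distance $1$ of the segment $\{se_1:|s|\le D+n+1\}$. Hence $v(t)\le CD$ for large $D$, where $C$ does not depend on $\eta$. The lower limit in the statement is therefore at most $C\eta$, and $\eta$ is arbitrary.
\end{proof}

Below the threshold \eqref{eq:crit}, stretched exponential tails again lead to an exact constant.

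\begin{theorem}\label{th:stretched}
Let $d\ge3$, and suppose that $-\log\Fb(r)\sim\lambda r^\gamma$ with $\lambda>0$ and $0<\gamma<1-2/d$. Then
\[
-\log Z(t)\sim(2-\gamma)\Bigl(\frac{\sigma}{1-\gamma}\Bigr)^{\frac{1-\gamma}{2-\gamma}}(\lambda t)^{\frac1{2-\gamma}} .
\]
\end{theorem}

\begin{proof}
The right-hand side equals $I(t)=\min_{D>0}(\sigma D+\lambda tD^{\gamma-1})$. Apply Lemma \ref{lem:tube} with the minimizing $D$, and let $\delta\to0$ after $t\to\infty$. This gives $-\log Z(t)\le(1+o(1))I(t)$.

Conversely, let $\eps\in(0,1/2)$. Apply Proposition \ref{prop:light} with $(1-\eps)\lambda$ in place of $\lambda$ and with $V=I(t)$. The condition $\gamma<1-2/d$ ensures that $n=o(t)$, and also $V=o(t)$. For large $t$ each summand is thus at most $\exp(\sigma-(1-2\eps)I(t))$. Let $\eps\to0$.
\end{proof}

\begin{remark}[The plane]
The lower bound for $Z(t)$ in Theorem \ref{th:criterion} uses only $\E J^2<\infty$ and is valid for $d=2$. It then gives $-\log Z(t)\le C\sqrt t$. Hence Theorem \ref{th:main} does not extend to $d=2$ and $\beta>2$. We do not treat the boundary case $d=\beta=2$.
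\end{remark}

\section{The quenched problem}

We now fix the traps. Let $Z_x^\Pi(t)$ be the probability, given $\Pi$, that the walk $x+W$ meets no trap up to time $t$. A particular starting point may be enclosed by traps, so we let it vary over the ball $B(0,t)$. The upper bound below is deduced from the annealed one. For Brownian motion this route was taken by Fukushima \cite{Fukushima}.

\begin{theorem}\label{th:quenched}
Assume \textup{(R)}. For almost every $\Pi$, as $t\to\infty$,
\[
-\log\sup_{|x|\le t}Z_x^\Pi(t)\sim\frac{\sigma\kappa}{d}\,\frac{t\log\log t}{\log t}.
\]
The same holds if the supremum is replaced by the average over $B(0,t)$.
\end{theorem}

\begin{proof}
It suffices to bound the average from below and the supremum from above. Fix $0<\delta<\min(a,1/4)$. The number $R$ runs through the powers of $2$.

For the lower bound put $D=(d-\delta)\sigma_{+\delta}^{-1}\log R$. The ball $B(0,R)$ contains at least $cR^d/\log R$ translates of $Q(D,\delta)$ with disjoint $a$-neighbourhoods. Independently of the others, each of them meets no trap with probability at least $cR^{\delta-d}$. By the Borel--Cantelli lemma, almost surely one of them is free of traps for all large $R$.

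Let $R\le t<2R$. The end $Q_-$ of this tube occupies a fraction at least $ct^{-d}$ of $B(0,t)$. By Lemma \ref{lem:tube}, the average of $Z_x^\Pi(t)$ is at least
\[
\exp\Bigl(-(1+o(1))\,\frac{\sigma_{+\delta}\,\kappa}{(1-2\delta)(d-\delta)}\,\frac{t\log\log t}{\log t}\Bigr).
\]

For the upper bound choose a lattice which has a point within distance $\delta$ of every point of $\R^d$. If $x+W$ avoids the traps and $|y-x|\le\delta$, then $y+W$ avoids the smaller traps of radius $a-\delta$. Put
\[
s=\frac{d^2(\log R)^2}{\sigma_{-\delta}\,\kappa\log\log R}.
\]
By Theorem \ref{th:main}, the annealed probability of avoiding the smaller traps up to time $s$ is $R^{-2d+o(1)}$. Apply Markov's inequality at each of the $O(R^d)$ lattice points in $B(0,R+1)$, and then the Borel--Cantelli lemma. Almost surely, for all large $R$,
\begin{equation}\label{eq:block}
\sup_{|x|\le R}Z_x^\Pi(s)\le R^{\delta-d}.
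\end{equation}

Next put $b=(2d+1)\sigma_{-\delta}^{-1}\log R$. If a segment of length $b$ in $B(0,R)$ avoids the traps, then a segment of length at least $b-2\delta$ between two lattice points in $B(0,R+1)$ avoids the smaller traps. This has probability at most $CR^{2d}e^{-\sigma_{-\delta}b}=C/R$. Almost surely, there is no such segment for large $R$.

Let $R/4<t\le R/2$ and $|x|\le t$, so that $x+W([0,t])\subset B(0,R)$. Put $\tau_0=0$, and let $\tau_{j+1}$ be the first of the times $T_n$ which is at least $\tau_j+s$. Put $k=\lfloor t/(s+b)\rfloor$. If the walker survives up to time $t$, its path contains no segment of length $b$, and so $\tau_j\le j(s+b)$ for $j\le k$. It then survives each of the intervals $[\tau_j,\tau_j+s]$ with $j<k$, starting each time from a point of $B(0,R)$.

The flights after $\tau_j$ are independent of those before and have the original law. Hence \eqref{eq:block} gives
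\[
Z_x^\Pi(t)\le R^{(\delta-d)k}=\exp\Bigl(-(1+o(1))\,\frac{(d-\delta)\,\sigma_{-\delta}\,\kappa}{d^2}\,\frac{t\log\log t}{\log t}\Bigr).
\]
Letting $\delta\to0$ along a sequence completes the proof.
\end{proof}

Finally we spell out the results in three dimensions.

\begin{example}
Let $d=3$, so that $\sigma=\pi\nu a^2$, and let $\Fb(r)=r^{-\beta}$ for $r\ge1$. For every $\beta>0$, Theorem \ref{th:main} gives
\[
-\log Z(t)\sim a\sqrt{2\pi\nu(2+\beta)\,t\log t}\,,
\]
and the constant in Theorem \ref{th:quenched} is $\pi\nu a^2(2+\beta)/3$. For $\beta>2$ the walk is diffusive. Nevertheless, its survival probability decays much more slowly than that of Brownian motion, for which $-\log Z(t)$ is of order $t^{3/5}$.

If instead $\Fb(r)=\exp(-r^\gamma)$, then by Theorems \ref{th:criterion} and \ref{th:stretched} the order of $-\log Z(t)$ is $t^{1/(2-\gamma)}$ for $\gamma<1/3$, and $t^{3/5}$ for $\gamma\ge1/3$. Every exponent in $(1/2,3/5]$ is thus attained by a walk whose flight lengths have moments of all orders.
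\end{example}

\end{document}
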